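\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,parskip,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\setlist[enumerate]{leftmargin=*}
\setlist[enumerate,1]{label=(\alph*),font=\upshape}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Counting extra zeros in $\ell^p_A$]{The number and location of the extra zeros of optimal polynomial approximants in $\ell^p_A$}
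\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Ross and Seco proved that, for $p\neq 2$, the zeros of optimal polynomial approximants in $\ell^p_A$ fill out the exterior of a disk whose radius, given implicitly, is less than one. We prove the corresponding theorem for the $m$th smallest zero, for every $m$. The first radius is the reciprocal of Franchetti's projection constant, the $m$th power of the $m$th radius is comparable to $m^{-|1/p-1/2|}$, and all of the radii are unchanged when $p$ is replaced by its conjugate index. The proofs rest on a characterization of the finite subsets of the unit disk on which an approximant can vanish. We also show that optimal approximants in the Hardy space $H^p$ can vanish inside the unit disk whenever $1<p<\infty$ and $p\neq2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$, and let $\ell^p_A$ be the Banach space of analytic functions $f(z)=\sum_{k\geq0}f_kz^k$ on the unit disk $\D$ for which $\|f\|_p=(\sum|f_k|^p)^{1/p}$ is finite. Write $\mathscr P_n$ for the polynomials of degree at most $n$. Given $f\in\ell^p_A$ with $f(0)\neq0$, the \emph{optimal polynomial approximant} (OPA) $p_{n,f}$ is the unique minimizer of $\|1-Qf\|_p$ over $Q\in\mathscr P_n$. The condition $f(0)\neq0$ is understood whenever we speak of an OPA.

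These polynomials are of interest because $f$ is cyclic for the shift exactly when $p_{n,f}f\to1$. When $p=2$ they have no zeros in $\overline\D$ \cite{BenJLMS}. When $p\neq2$ they may have ``extra zeros'' in $\D$, a phenomenon related to the failure of canonical factorization in $\ell^p_A$ \cite{CD}. The main theorem of Cheng, Ross and Seco \cite{CRS} states that, for $p\neq 2$, the set $\Omega_p$ of all zeros of all OPAs is
\begin{equation}\label{CRSthm}
\Omega_p=\C\setminus\tfrac1{\tau_p}\overline\D\quad\text{for some }\tau_p\in(1,2).
\end{equation}
They describe $\tau_p$ through a system of nonlinear equations, obtained from Lagrange multipliers and a dynamical system. We know of no later improvement of this result.

Formula \eqref{CRSthm} locates one zero at a time, and its proof reduces at once to linear approximants. It does not say how many extra zeros a single approximant can have in a given disk, or which points can be zeros simultaneously. (For weighted Hilbert spaces, the problem of describing the zero sets of approximants of degree two is raised in \cite{BenRMI}.) To address these questions we refine $\Omega_p$ as follows.

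\begin{Definition}
For $m\in\N$, a point $w\in\C$ belongs to $\Omega_{p,m}$ if the zeros of some OPA in $\ell^p_A$, repeated according to multiplicity, can be listed as $z_1,z_2,\ldots$ with $|z_1|\leq|z_2|\leq\cdots$ and $z_m=w$.
\end{Definition}

Thus $\Omega_{p,1}=\Omega_p$. Throughout the paper,
$$q=\frac p{p-1}\quad\text{and}\quad\alpha=\Big|\frac1p-\frac12\Big|=\Big|\frac1q-\frac12\Big|.$$
We can now state the main theorem.

\begin{Theorem}\label{MAIN}
Let $1<p<\infty$, $p\neq2$. For every $m\in\N$ there is a $\tau_{p,m}\in(1,2)$ such that $\Omega_{p,m}=\C\setminus\frac1{\tau_{p,m}}\overline\D$. Moreover:
\begin{enumerate}
\item The constant in \eqref{CRSthm} is
$$\tau_{p,1}=\max_{0\leq u\leq1}\big(u^{p-1}+(1-u)^{p-1}\big)^{1/p}\big(u^{q-1}+(1-u)^{q-1}\big)^{1/q}.$$
\item $\tau_{p,m}=\tau_{q,m}$ for all $m$.
\item There is a $c_p>0$ such that $c_p\,m^\alpha\leq(\tau_{p,m})^m\leq4m^\alpha$ for all $m$.
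\item Every point of $\Omega_{p,m}\cap\D$ is the $m$th zero of $p_{m,f}$ for some polynomial $f$ having no zeros in $\overline\D$.
\end{enumerate}
\end{Theorem}

The functions in (d) are cyclic, so cyclicity offers no protection against extra zeros. Part (c) yields a two-term asymptotic formula for their number.

\begin{Corollary}\label{count}
For $p\neq2$, let $N_p(r)$ be the largest number of zeros that an OPA in $\ell^p_A$, of any degree, can have in $r\overline\D$. As $r\to1^-$,
$$N_p(r)=\frac{\alpha}{1-r}\Big(\log\frac1{1-r}+\log\log\frac1{1-r}+O(1)\Big).$$
\end{Corollary}

The last section of \cite{CRS} proposes the same study for the Hardy spaces $H^p$, and suggests that no extra zeros should occur there. The question was taken up in \cite{Cen,CCF,CF} and is recorded as open in \cite{BCFKMM}. Zero-free disks were found in special cases in \cite{CCF}, and with radii depending on $f$ in \cite{BCFKMM}. It turns out that extra zeros do occur.

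\begin{Theorem}\label{HARDY}
Let $1<p<\infty$, $p\neq2$. There is a number $r_p$, with
$$\frac{2\sqrt{p-1}}{p}\leq r_p<1,$$
such that every $w$ with $|w|>r_p$, and no $w$ with $|w|<r_p$, is a zero of an OPA in $H^p$.
\end{Theorem}

The proof of Theorem \ref{MAIN} does not use \eqref{CRSthm}, and it runs as follows. The orthogonality conditions for an OPA are nonlinear, but they are additive over widely separated blocks of coefficients. This makes a convexity argument available, and Theorem \ref{criterion} uses it to characterize the possible sets of extra zeros. Parts (b) and (d), and the shape of $\Omega_{p,m}$, follow from the characterization. Proposition \ref{radius} deduces (a) from a sharp inequality for centered moments due to Franchetti \cite{Fra} and M\'ori \cite{Mor}. The upper bound in (c) is Proposition \ref{upper}. For the lower bound, Proposition \ref{transfer} shows that the zeros in $\D$ of any function close to $1$ in $\ell^q_A$ are zeros of OPAs in $\ell^p_A$, and Proposition \ref{construction} builds such a function with many zeros. Theorem \ref{HARDY} is proved in Section \ref{SectHardy}.

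\section{Notation}

From now on $1<p<\infty$ and $p\neq2$. We write $\mu$ for normalized Lebesgue measure on the unit circle $\T$, and $\E$ for expectation. A sequence $x\in\ell^p(\Z)$ is identified with the formal series $\sum x_kz^k$, and $\|x\|_p$ always denotes the norm of the coefficient sequence. A Laurent series with summable coefficients acts boundedly on $\ell^p(\Z)$ by multiplication.

As in \cite{CMR,CRS}, put $a^{\langle s\rangle}=|a|^{s-1}\overline a$ for $a\neq0$, and $0^{\langle s\rangle}=0$. For $x,y\in\ell^p(\Z)$ let
$$[x,y]=[x,y]_p:=\sum_kx_k^{\langle p-1\rangle}y_k.$$
This expression is linear in $y$, bounded by $\|x\|_p^{p-1}\|y\|_p$, and uniformly continuous on bounded sets. It is unchanged if $x$ and $y$ are both multiplied by $z$, or if $z$ is replaced by $e^{i\theta}z$ in both. The Birkhoff--James criterion \cite{CMR} says that $[x,y]=0$ if and only if $\|x+cy\|_p\geq\|x\|_p$ for all $c\in\C$. The next lemma is essentially in \cite[Section 4]{CRS}.

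\begin{Lemma}\label{orth}
Let $f\in\ell^p_A$ with $f(0)\neq0$. Then $p_{n,f}(0)\neq0$. A polynomial $P\in\mathscr P_n$ with $P(0)=1$ equals $p_{n,f}/p_{n,f}(0)$ if and only if $[Pf,z^kf]=0$ for $1\leq k\leq n$.
\end{Lemma}

\begin{proof}
If $P(0)=1$, then
$$\|1-cPf\|_p^p=|1-cf(0)|^p+|c|^p\big(\|Pf\|_p^p-|f(0)|^p\big).$$
This is less than $1$ for a suitable small $c$, whereas $\|1-Qf\|_p\geq1$ if $Q(0)=0$. Hence $p_{n,f}(0)\neq0$. The same identity shows that $p_{n,f}/p_{n,f}(0)$ minimizes $\|Pf\|_p$ subject to $P(0)=1$. The minimizer is unique, and the Birkhoff--James criterion identifies it.
\end{proof}

\section{Basic properties of zero sets}

By a \emph{configuration} we mean a tuple $W=(w_1,\ldots,w_m)$ of points of $\D\setminus\{0\}$, with repetitions allowed. Vanishing on $W$ will always take multiplicities into account. Set
$$P_W(z)=\prod_{j=1}^m\Big(1-\frac z{w_j}\Big),\qquad\Lambda_W(f)=\big([P_Wf,z^kf]\big)_{k=1}^m\in\C^m.$$

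\begin{Definition}
A configuration $W$ is \emph{$p$-admissible} if $P_W$ divides some OPA in $\ell^p_A$.
\end{Definition}

Unwanted roots can be absorbed into $f$, as in \cite[Section 3]{CRS}. Indeed, if $p_{n,h}/p_{n,h}(0)=P_WP$, then Lemma \ref{orth} gives $\Lambda_W(Ph)=0$. Consequently,
\begin{equation}\label{adm}
W\text{ is $p$-admissible}\iff\Lambda_W(f)=0\text{ for some }f\in\ell^p_A,\ f(0)\neq0,
\end{equation}
and for such an $f$ the approximant $p_{m,f}$ is a constant multiple of $P_W$.

To describe admissibility without reference to $f$, consider the $m$-dimensional space of rational functions
$$\mathscr R_W=\{zQ/P_W:Q\in\mathscr P_{m-1}\}.$$
By partial fractions, it has a basis consisting of the functions
\begin{equation}\label{basis}
\frac z{(z-w)^{j+1}}=\sum_{k\geq j}\binom kjw^{k-j}z^{-k}\qquad(|z|\geq1),
\end{equation}
where $w$ is an entry of $W$ and $j\geq0$ is less than its multiplicity. Each $R\in\mathscr R_W$ acts on $\ell^p(\Z)$ through its expansion $\sum_{k\geq0}R_kz^{-k}$. Following Lumer and Phillips \cite{LP}, we call $R$ \emph{dissipative} if $\Re[x,Rx]\leq0$ for all $x\in\ell^p(\Z)$. (By their theorem, which we shall not need, this means that $e^{tR}$ is a contraction on $\ell^p(\Z)$ for all $t>0$.)

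\begin{Theorem}\label{criterion}
For a configuration $W=(w_1,\ldots,w_m)$, the following are equivalent:
\begin{enumerate}
\item $W$ is $p$-admissible.
\item The only dissipative element of $\mathscr R_W$ is $0$.
\item There is a polynomial $f$ without zeros in $\overline\D$ such that $p_{m,f}$ is a constant multiple of $P_W$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The implication (c)$\Rightarrow$(a) is trivial. Assume (a), take $f$ as in \eqref{adm}, and put $g=P_Wf$. Let $R=zQ/P_W$ be dissipative. For $\epsilon\in\C$ we have $R(g+\epsilon)=zQf+\epsilon R$. The first summand is supported on the positive indices and the second on the nonpositive ones. Since $[g,zQf]=0$, we obtain
$$[g+\epsilon,R(g+\epsilon)]=\epsilon R_0\,(g_0+\epsilon)^{\langle p-1\rangle}.$$
As $g_0\neq0$, this has nonpositive real part for all small $\epsilon$ only if $R_0=0$. But then $x=1+cz^k$, with $k\geq1$, gives $[x,Rx]=cR_k$ for every $c\in\C$, so that $R_k=0$ as well. This proves (b).

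Now assume (b), and write $\Lambda=\Lambda_W$. For polynomials $f,g$ and $c\in\C$,
\begin{equation}\label{additive}
\Lambda(cf)=|c|^p\Lambda(f),\qquad\Lambda(f+z^Ng)=\Lambda(f)+\Lambda(g)\quad\text{if }N>m+\deg f.
\end{equation}
Hence the set $\Gamma$ of values of $\Lambda$ on nonzero polynomials is a convex cone. If $\Gamma\neq\C^m$, then $\Gamma$ lies in a closed real half-space through the origin. That is, there is a nonzero $Q\in\mathscr P_{m-1}$ such that
\begin{equation}\label{halfspace}
\Re[P_Wf,zQf]\leq0
\end{equation}
for all polynomials $f$. By shift invariance and density, \eqref{halfspace} holds for all $f\in\ell^p(\Z)$. Since $P_W$ has no zeros on $\T$, it acts invertibly on $\ell^p(\Z)$. Thus $zQ/P_W$ is dissipative, contrary to (b). Therefore $\Gamma=\C^m$.

It remains to solve $\Lambda(f)=0$ with $f$ zero-free. Let $e_1,\ldots,e_{4m}$ be the standard basis vectors of $\C^m=\R^{2m}$ and their negatives. Choose nonzero polynomials $g_j$ with $\Lambda(g_0)=0$ and $\Lambda(g_j)=e_j$ for $j\geq1$. For a fixed large $N$, the polynomials
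$$f_v=g_0+\sum_{j=1}^{4m}\max(v\cdot e_j,0)^{1/p}z^{jN}g_j\qquad(v\in\R^{2m})$$
depend continuously on $v$ and satisfy $\Lambda(f_v)=v$. Fix $M>m+\max_v\deg f_v$, and fix $\gamma\in\T$ so that $g_0$ does not vanish at the roots of $1-\gamma z^M$. Choose a polynomial $L$ with $e^L=g_0$ at these roots. If $U$ is a sufficiently long Taylor section of the entire function $(e^L-g_0)/(1-\gamma z^M)$, then $g_0+(1-\gamma z^M)U$ has no zeros in $\overline\D$. Hence there is an $\eta>0$ such that
$$\widetilde f_v=f_v+(1-\gamma z^M)U$$
has no zeros in $\overline\D$ when $|v|\leq\eta$.

Next let $h_n=c_n\sum_{j=0}^{n-1}(1-j/n)(\gamma z^M)^j$, where $c_n>0$ is chosen to make $\|h_n\|_p=1$. Then $c_n\to0$ and
$$(1-\gamma z^M)h_n=c_n\Big(1-\frac1n\sum_{j=1}^n(\gamma z^M)^j\Big).$$
In $\overline\D$ the right side vanishes only where $\gamma z^M=1$, and there $h_n>0$. So $h_n$ has no zeros in $\overline\D$. The same identity gives $\|\widetilde f_vh_n-f_vh_n\|_p\leq2c_n\|U\|_p$. Furthermore, $\|f_vh_n\|_p=\|f_v\|_p$, and $\Lambda(f_vh_n)=v$ by \eqref{additive}. Since $\Lambda$ is uniformly continuous on bounded sets, for large $n$ the continuous map $v\mapsto v-\Lambda(\widetilde f_vh_n)$ sends the ball $|v|\leq\eta$ into itself. By Brouwer's theorem it has a fixed point $v$, and $f=\widetilde f_vh_n$ satisfies (c).
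\end{proof}

\begin{Corollary}\label{props}
Let $m\in\N$.
\begin{enumerate}
\item A configuration is $p$-admissible if and only if it is $q$-admissible.
\item The $p$-admissible configurations form an open subset of $(\D\setminus\{0\})^m$.
\item If $W$ is $p$-admissible, $|\lambda|\geq1$ and $\lambda W\in\D^m$, then $\lambda W$ is $p$-admissible.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) The formula $y_j=x_{-j}^{\langle p-1\rangle}$ defines a bijection of $\ell^p(\Z)$ onto $\ell^q(\Z)$, and
$$[y,z^{-k}y]_q=\sum_jx_{-j}\,x_{-j-k}^{\langle p-1\rangle}=[x,z^{-k}x]_p.$$
So the same elements of $\mathscr R_W$ are dissipative for the two exponents.

(b) Suppose that $W_n\to W$ and no $W_n$ is admissible. For each $n$ there is a $Q_n\in\mathscr P_{m-1}$ of norm one such that the pair $W_n,Q_n$ satisfies \eqref{halfspace} for all $f\in\ell^p(\Z)$. So does the pair $W,Q$, for any limit point $Q$ of $(Q_n)$. Hence $W$ is not admissible.

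(c) Let $R\in\mathscr R_{\lambda W}$ be dissipative, and fix $x\in\ell^p(\Z)$. The function $\zeta\mapsto\Re\sum_kR_k\zeta^k[x,z^{-k}x]$ is harmonic near $\overline\D$. It is nonpositive on $\T$ by rotation invariance, and hence also at $\zeta=1/\lambda$. Thus $R(\lambda z)$, which belongs to $\mathscr R_W$, is dissipative. It follows that $R=0$.
\end{proof}

\section{The optimal radius}

Let $\kappa_p$ denote the maximum in Theorem \ref{MAIN}(a). Clearly $\kappa_p<2$. H\"older's inequality, applied to $1=u^{1/q}u^{1/p}+(1-u)^{1/q}(1-u)^{1/p}$, is strict for $0<u<\frac12$ because $p\neq q$. Hence $\kappa_p>1$. We use the following result of Franchetti \cite{Fra} and M\'ori \cite{Mor}; see also \cite{SS}.

\begin{Lemma}\label{FM}
For every random variable $X\in L^p$ on a probability space,
$$\E|X-\E X|^p\leq\kappa_p^p\,\E|X|^p.$$
\end{Lemma}

The complex case follows from the real one by applying it to $\Re(e^{i\theta}X)$ and integrating in $\theta$.

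\begin{Proposition}\label{radius}
Every zero $w$ of an OPA satisfies $|w|\geq1/\kappa_p$. Every $w$ with $|w|>1/\kappa_p$ is the zero of some $p_{1,f}$.
\end{Proposition}

\begin{proof}
Let $1/t\in\D$ be a zero of an OPA. By \eqref{adm} there is an $f$ such that $g=(1-tz)f$ satisfies $[g,zf]=0$ and $\|g\|_p=1$. Give the support of $g$ the probability weights $|g_k|^p$, and put $X(k)=f_k/g_k$ there. Then $\E X=[g,f]=[g,g]=1$, so Lemma \ref{FM} yields
$$\sum_{g_k\neq0}|f_k-g_k|^p\leq\kappa_p^p\sum_{g_k\neq0}|f_k|^p.$$
Since $\kappa_p>1$, the remaining indices can be included on both sides. Thus $|t|\,\|f\|_p=\|f-g\|_p\leq\kappa_p\|f\|_p$, which is the first assertion.

For the second, let $u\in(0,1)$ attain the maximum defining $\kappa_p$, and let $X$ take real values $a,b$ with probabilities $u,1-u$. Then
$$\|X-\E X\|_{L^p}=|a-b|\big(u(1-u)^p+(1-u)u^p\big)^{1/p},$$
and the functional $X\mapsto a-b$ has norm $(u^{1-q}+(1-u)^{1-q})^{1/q}$. Multiplying, we find that the supremum of $t=\|X-\E X\|_{L^p}/\|X\|_{L^p}$ is $\kappa_p$. By continuity and scaling, we can bring $t$ arbitrarily close to $\kappa_p$ while $\E X=1$, $ab\neq0$, and the numbers
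$$\rho=\frac{a-1}{ta},\qquad\sigma=\frac{b-1}{tb}$$
are nonzero and have different moduli. (Only finitely many points of the line $\E X=1$ are excluded.) The definition of $t$ now reads
\begin{equation}\label{balance}
u|a|^p(1-|\rho|^p)=(1-u)|b|^p(|\sigma|^p-1).
\end{equation}
Interchanging the two atoms if necessary, we therefore have $|\rho|<1<|\sigma|$. Define $f\in\ell^p(\Z)$ by $f_k=\rho^{-k}$ for $k\leq0$ and $f_k=\sigma^{-k}$ for $k\geq0$, and let $g=(1-tz)f$. Then $f_k=ag_k$ for $k\leq0$ and $f_k=bg_k$ for $k\geq1$, whence
$$t[g,zf]=[g,f-g]=\frac{a-1}{|a|^p(1-|\rho|^p)}+\frac{b-1}{|b|^p(|\sigma|^p-1)}.$$
By \eqref{balance}, this is a multiple of $u(a-1)+(1-u)(b-1)=0$.

For a nonzero real sequence $h\in\ell^p(\Z)$, let $t_h$ be the unique $s\in\C$ minimizing $\|(1-sz)h\|_p$. It is real and satisfies $|t_h|\leq2$, so by compactness and uniqueness it depends continuously on $h$. We have just shown that $t_f=t$. By truncating, shifting and scaling $f$, we obtain real polynomials $h$ with $h(0)=1$ and $t_h$ arbitrarily close to $\kappa_p$. The constant function $1$ has $t_1=0$. Applying the intermediate value theorem on the segment from $1$ to $h$, and then Lemma \ref{orth}, we see that every $w>1/\kappa_p$ is the zero of a linear OPA. A rotation of the variable finishes the proof.
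\end{proof}

For instance, $\kappa_4\approx1.2116$ and $\kappa_6\approx1.3739$, in agreement with the values of $\tau_4$ and $\tau_6$ computed numerically in \cite{CRS}.

\begin{proof}[Proof of Theorem \ref{MAIN}, except for part (c)]
Suppose that $|w|>\kappa_p^{-1/m}$, and choose $f$ so that $p_{1,f}(w^m)=0$. By Lemma \ref{orth}, the OPA of degree $m$ for $f(z^m)$ is a multiple of $1-z^m/w^m$: the conditions with $k<m$ hold because the supports are disjoint, and the one with $k=m$ holds by the choice of $f$. (This substitution is also used in \cite{BenRMI}.) Hence $w\in\Omega_{p,m}$. In particular, $\Omega_{p,m}$ contains $\C\setminus\D$, and admissible $m$-tuples exist.

Let $1/\tau_{p,m}$ be the infimum of $\max_j|w_j|$ over all $p$-admissible $m$-tuples. The previous paragraph and Proposition \ref{radius} give $\kappa_p^{1/m}\leq\tau_{p,m}\leq\kappa_p$. This proves (a) and shows that $\tau_{p,m}\in(1,2)$. By Theorem \ref{criterion}, a point of $\D$ lies in $\Omega_{p,m}$ exactly when it is an entry of largest modulus in an admissible $m$-tuple, and (d) holds. The infimum is not attained, by Corollary \ref{props}(b), and every $w\in\D$ of larger modulus occurs, by Corollary \ref{props}(c). Thus $\Omega_{p,m}=\C\setminus\frac1{\tau_{p,m}}\overline\D$. Finally, (b) follows from Corollary \ref{props}(a).
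\end{proof}

\section{Regions excluded from $\Omega_{p,m}$}

The upper bound in Theorem \ref{MAIN}(c) is an immediate consequence of the following estimate for products of zeros.

\begin{Proposition}\label{upper}
If $z_1,\ldots,z_m$ are among the zeros of an OPA, counted with multiplicity, then
$$|z_1z_2\cdots z_m|\geq\frac1{4m^\alpha}.$$
\end{Proposition}

\begin{proof}
Put $s=e^{-\alpha/m}$, and let $W$ consist of those $z_j$ with $|z_j|<s$. If there are none, the product is at least $e^{-\alpha}$ and we are done. Otherwise, take $f$ as in \eqref{adm}, normalized so that $g=P_Wf$ has norm one. Then $[g,Rg]=0$ for all $R\in\mathscr R_W$. Set $c_k=[g,z^{-k}g]$ for $k\in\Z$, so that $|c_k|\leq c_0=1$. By \eqref{basis}, the function $\phi(w)=\sum_{k\geq0}c_kw^k$ vanishes on $W$.

Let $b$ be the Blaschke product with zeros $W/s$, and let $V(\zeta)=\sum_{k\in\Z}c_ks^{|k|}\zeta^k$ on $\T$. Since $\overline b=1/b$ on $\T$, and $\overline b$ has no positive frequencies,
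$$\frac1{b(0)}=\int_\T\frac{\phi(s\zeta)}{b(\zeta)}\,d\mu=\int_\T V\overline b\,d\mu.$$
Therefore
\begin{equation}\label{jensen}
\prod_{j=1}^m\frac s{|z_j|}\leq\frac1{|b(0)|}\leq\int_\T|V|\,d\mu.
\end{equation}

To estimate the integral, partition $\Z$ into random intervals $I$ by cutting between each pair of neighbors, independently, with probability $1-s$. Two integers $i,j$ lie in the same interval with probability $s^{|i-j|}$. Since $\sum_{i,j}s^{|i-j|}|g_i|^{p-1}|g_j|<\infty$, it follows that
$$V(\zeta)=\E\sum_I\Big(\sum_{i\in I}g_i^{\langle p-1\rangle}\zeta^{-i}\Big)\Big(\sum_{j\in I}g_j\zeta^j\Big).$$
One of $p,q$ is less than $2$ and the other is greater. So the Cauchy--Schwarz and H\"older inequalities bound the $L^1(\mu)$ norm of the term indexed by $I$ by
$$\Big(\sum_{i\in I}|g_i|^{2(p-1)}\Big)^{1/2}\Big(\sum_{j\in I}|g_j|^2\Big)^{1/2}\leq|I|^\alpha\sum_{i\in I}|g_i|^p.$$
The interval containing a given $i$ has expected length
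$$\sum_js^{|i-j|}=\frac{1+s}{1-s}\leq1+\frac{2m}\alpha.$$
By concavity, $\int|V|\,d\mu\leq(1+2m/\alpha)^\alpha$. Now \eqref{jensen} gives
$$|z_1\cdots z_m|^{-1}\leq e^\alpha(1+2/\alpha)^\alpha m^\alpha\leq\sqrt{5e}\,m^\alpha<4m^\alpha,$$
since $e^\alpha(1+2/\alpha)^\alpha$ increases with $\alpha$ and $\alpha<\frac12$.
\end{proof}

\section{Many zeros inside the disk}

The substitution $z\mapsto z^m$ gives only $(\tau_{p,m})^m\geq\kappa_p$. To gain the factor $m^\alpha$, we first convert the problem into a linear one.

\subsection{A sufficient condition}
The next proof begins with the easy half of the duality for zero sets in $\ell^q_A$; see \cite{ACP} for the sharp form of that duality. It then tests dissipativity on asymmetric perturbations of mean zero, in the spirit of the lower bounds for $\|I+T\|$ on $L^p$ in \cite{BL}.

\begin{Proposition}\label{transfer}
There is a $\delta_p>0$ with the following property. If $\psi\in\ell^q_A$, $\psi(0)=0$ and $\|\psi\|_q<\delta_p$, then every configuration on which $1+\psi$ vanishes is $p$-admissible.
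\end{Proposition}

\begin{proof}
Let $1+\psi$ vanish on $W$, let $R\in\mathscr R_W$ be dissipative, and put $R'=R-R_0$. Checking on the basis \eqref{basis}, we see that $R_0+\sum_{k\geq1}R_k\psi_k=0$. Hence
\begin{equation}\label{R0}
|R_0|\leq\|\psi\|_q\|R'\|_p.
\end{equation}
Let $\xi$ take the values $2c$ and $-c$ with probabilities $\frac13$ and $\frac23$. Then $\E\xi=0$, and since $p\neq2$ we can choose $c\in\R$ so that
$$\E\xi^{\langle p-1\rangle}=\tfrac13(2^{p-1}-2)\,c^{\langle p-1\rangle}=1.$$
Set $\delta_p=(1+\E|\xi|^p)^{-1}$. Take independent copies $\xi_k$ of $\xi$ and scalars $u_k$ with $\sum_{k=1}^N|u_k|^p\leq1$, and let $x=1+\sum_{k=1}^Nu_k\xi_kz^{-k}$. In the sum
$$[x,Rx]=\sum_{i\leq j}R_{j-i}\,x_i^{\langle p-1\rangle}x_j,$$
the terms with $i<j<0$ have mean zero. Thus
$$0\geq\E\Re[x,Rx]\geq\Re\sum_{k=1}^NR_ku_k^{\langle p-1\rangle}-|R_0|/\delta_p.$$
Taking the supremum over $(u_k)$ and $N$ gives $\delta_p\|R'\|_p\leq|R_0|$. Together with \eqref{R0}, this forces $R=0$, and Theorem \ref{criterion} applies.
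\end{proof}

\subsection{Functions with small coefficients}
In the rest of this section $q>2$, so that $\alpha=\frac12-\frac1q$, and $C$ denotes constants depending only on $q$. Functions with small coefficients and large modulus on a circle are a familiar tool; see \cite{BFZ}. The use of the factor $1-\omega^2$ below to suppress degenerate stationary points comes from \cite{SZ}.

We need van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Ste}: if $\varphi$ is real and smooth with $|\varphi''|\geq\nu>0$ on an interval, then the integral of $he^{i\varphi}$ over that interval is at most an absolute constant times $\nu^{-1/2}(\sup|h|+\int|h'|)$ in modulus. We also need the elementary inequality
\begin{equation}\label{interp}
\|x\|_q\leq\|x\|_\infty^{2\alpha}\|x\|_2^{2/q}.
\end{equation}

Let $\Theta$ be the $2\pi$-periodic function equal to $\theta(\pi-|\theta|)/\pi$ on $[-\pi,\pi]$. It is continuously differentiable, $|\Theta'|\leq1$, and $\Theta''=\pm2/\pi$ on each half of the period. Put $E_s(e^{i\theta})=e^{is\Theta(\theta)}$ for $s\in\R$.

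\begin{Lemma}\label{flat}
\hfill
\begin{enumerate}
\item Let $D\in\N$ and $1\leq s\leq D/4$, and let $T_s$ be the part of the Fourier series of $E_s$ with frequencies $|n|<D/2$. Then $\|T_s\|_q\leq Cs^{-\alpha}$, and $|T_s-E_s|\leq C/D$ on $\T$.
\item For $\lambda\geq1$, the Laurent series $H(\omega)=(1-\omega^2)e^{\lambda(\omega-1/\omega)}$ satisfies $\|H\|_q\leq C\lambda^{-\alpha}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $\varphi(\theta)=s\Theta(\theta)-n\theta$. Van der Corput's lemma on each half of the period bounds the Fourier coefficients of $E_s$ by $Cs^{-1/2}$. Parseval's identity and \eqref{interp} then give the first estimate. If $|n|\geq D/2\geq2s$, then $|\varphi'|\geq|n|/2$, and integration by parts over a period gives
$$\int_{-\pi}^\pi e^{i\varphi}\,d\theta=\int_{-\pi}^\pi e^{i\varphi}\frac{\varphi''}{i(\varphi')^2}\,d\theta.$$
On each half of the period, $\varphi''=\pm2s/\pi$ is constant and $\varphi'$ is monotone. A second integration by parts on each half therefore bounds the right side by $Cs/|n|^3$. Summing over $|n|\geq D/2$ gives the second estimate.

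(b) We have $H(e^{i\theta})=(1-e^{2i\theta})e^{2i\lambda\sin\theta}$. For $j\geq0$, the set where $2^{-j-1}\leq|\sin\theta|\leq2^{-j}$ consists of at most four arcs. On each of them $1-e^{2i\theta}$ has modulus and variation at most $C2^{-j}$. Hence these arcs contribute at most $C2^{-j}(\lambda2^{-j})^{-1/2}$ to any Fourier coefficient. Summing over $j$ gives $\|H\|_\infty\leq C\lambda^{-1/2}$. Since $\|H\|_2\leq2$, the claim follows from \eqref{interp}.
\end{proof}

\begin{Proposition}\label{construction}
Let $q>2$ and $\delta>0$. There is a $c>0$ such that, for every large $m$, some polynomial $\psi$ with $\psi(0)=0$ and $\|\psi\|_q<\delta$ has the property that $1+\psi$ has at least $m$ zeros in the disk $|z|<(cm^\alpha/2)^{-1/m}$.
\end{Proposition}

\begin{proof}
Fix $c\in(0,1)$, to be specified at the end, and set
$$D=\Big\lceil\frac m{\log(cm^\alpha)}\Big\rceil,\qquad\lambda=\frac m{20D},\qquad K=\lceil13\lambda\rceil.$$
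As $m\to\infty$ we have $m/D=\log(cm^\alpha)-o(1)$, $D=m^{1-o(1)}$ and $e^\lambda\leq m^{\alpha/20}$. Thus, for large $m$,
\begin{equation}\label{par1}
\tfrac12cm^\alpha\leq e^{m/D}\leq cm^\alpha,\qquad(K+1)D\leq m,\qquad K\sqrt D\leq D/16,
\end{equation}
and
\begin{equation}\label{par2}
e^{12\lambda}(e^{-K}+D^{-1})\to0,\qquad e^{7\lambda}D^{-\alpha/2}\to0.
\end{equation}

With $H$ as in Lemma \ref{flat}, define
\begin{align*}
F(\omega)&=\sum_{k\in\Z}F_k\omega^k:=4H(\omega/e)=4(1-e^{-2}\omega^2)\,e^{\lambda(\omega/e-e/\omega)},\\
G(\omega)&=\sum_{k\geq0}G_k\omega^k:=e^{-\lambda(e-1/e)\omega}.
\end{align*}
The function $F$ has a continuous logarithm on $\T$, and
\begin{equation}\label{FG}
|F|\geq3|G|,\qquad|G|\geq e^{-3\lambda}\qquad\text{on }\T.
\end{equation}
Since the weight $e^{|k|}$ is submultiplicative,
\begin{equation}\label{weights}
\sum|F_k|e^{|k|}\leq8e^{(1+e^2)\lambda}\leq8e^{9\lambda},\qquad\sum|G_k|e^k=e^{(e^2-1)\lambda}\leq e^{7\lambda}.
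\end{equation}
Now put
\begin{align*}
A(\zeta)&=1+\sum_{k=1}^KG_k\,\zeta^{kD}\,T_{k\sqrt D}(\zeta),\\
B(\zeta)&=\sum_{|k|\leq K}F_k\,\zeta^{kD}\,T_{D/8+k\sqrt D}(\zeta),
\end{align*}
and $\Phi=A+\zeta^mB$. By \eqref{par1}, the subscripts of $T$ lie in $[\sqrt D,D/16]$ in the first sum and in $[D/16,3D/16]$ in the second. In either sum, the frequencies of the $k$th term differ from $kD$ by less than $D/2$. Since $m\geq(K+1)D$, it follows that $\Phi$ is a polynomial with $\Phi(0)=1$.

We first count the zeros of $\Phi$. For $\zeta\in\T$ let $\omega=\zeta^DE_{\sqrt D}(\zeta)\in\T$, so that $\omega^k=\zeta^{kD}E_{k\sqrt D}(\zeta)$. By Lemma \ref{flat}(a), \eqref{weights} and \eqref{par2},
$$|A-G(\omega)|+|B-E_{D/8}F(\omega)|\leq Ce^{9\lambda}(e^{-K}+D^{-1})=o(e^{-3\lambda}).$$
In view of \eqref{FG}, for large $m$ we have
$$|\Phi-\zeta^mE_{D/8}F(\omega)|\leq2|G(\omega)|<|\zeta^mE_{D/8}F(\omega)|\quad\text{on }\T.$$
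Both $E_{D/8}$ and $F(\omega)$ have continuous logarithms as functions of $\zeta$. So $\Phi$ has winding number $m$ on $\T$, and hence it has $m$ zeros in $\D$.

Define $\psi(z)=\Phi(e^{1/D}z)-1$. Then $1+\psi$ has $m$ zeros of modulus less than $e^{-1/D}\leq(cm^\alpha/2)^{-1/m}$. The dilation multiplies the $n$th coefficient by $e^{n/D}$. The triangle inequality, Lemma \ref{flat}(a) and \eqref{weights} give
$$\|A(e^{1/D}z)-1\|_q\leq CD^{-\alpha/2}\sum|G_k|e^k\leq Ce^{7\lambda}D^{-\alpha/2},$$
which tends to zero. The terms of $B$ have disjoint sets of frequencies, and $F_ke^k=4H_k$. Both parts of Lemma \ref{flat} therefore give
$$\|(e^{1/D}z)^mB(e^{1/D}z)\|_q\leq Ce^{m/D}D^{-\alpha}\|H\|_q\leq Ccm^\alpha(\lambda D)^{-\alpha}\leq Cc,$$
because $\lambda D=m/20$. The last constant $C$ does not depend on $c$. Choosing $c$ so that $Cc<\delta/2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}(c)]
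Only the lower bound remains, and by part (b) we may assume that $q>2$. Propositions \ref{transfer} and \ref{construction}, with $\delta=\delta_p$, give $(\tau_{p,m})^m\geq cm^\alpha/2$ for large $m$. Since $\tau_{p,m}>1$ for all $m$, decreasing the constant takes care of the other values.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
By Theorem \ref{MAIN}, $N_p(r)\geq m$ if and only if $r>1/\tau_{p,m}$. Since $\tau_{p,m}>1$ and $\tau_{p,m}\to1$, the number $N=N_p(r)$ is finite for $r<1$ and tends to infinity as $r\to1$. Part (c) gives
$$r^{-N}\leq4N^\alpha\quad\text{and}\quad r^{-N-1}\geq c_p(N+1)^\alpha.$$
With $y=1/\log(1/r)$, this says that $N=y(\alpha\log N+O(1))$. Taking logarithms, we get $\log N=\log y+\log\log N+O(1)$. Hence $\log N\sim\log y$, and so $\log N=\log y+\log\log y+O(1)$. Substitute this back and use $y=(1-r)^{-1}+O(1)$.
\end{proof}

\section{Zeros in the Hardy spaces}\label{SectHardy}

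In this section, the OPA of $f\in H^p$, where $f(0)\neq0$, is the unique $Q\in\mathscr P_n$ minimizing $\int_\T|1-Qf|^p\,d\mu$. It is characterized by
\begin{equation}\label{Horth}
\int_\T(1-Qf)^{\langle p-1\rangle}Vf\,d\mu=0\quad\text{for all }V\in\mathscr P_n.
\end{equation}
Taking $V=1$ shows that $Q\not\equiv0$. Hence
\begin{equation}\label{Q0}
|1-Q(0)f(0)|\leq\|1-Qf\|_{H^p}<1,
\end{equation}
and in particular $Q(0)\neq0$. Both bounds for $r_p$ come from the function
$$\Psi(a)=a\big(1-(1-a)^{\langle p-1\rangle}\big),\qquad a\in\C.$$
For $p=2$ this would be $|a|^2$. For other $p$ its values lie in a sector, a fact known from the theory of Markov semigroups \cite{LiP}; we include the short proof.

\begin{Proposition}\label{Hlower}
Every zero $w$ of an OPA in $H^p$ satisfies $|w|\geq2\sqrt{p-1}/p$.
\end{Proposition}

\begin{proof}
For $a\neq0$ put $b=1-ta$. Differentiating $b^{\langle p-1\rangle}$ in $t$ and integrating gives
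$$\Psi(a)=|a|^2\int_0^1|b|^{p-2}\Big(\frac p2+\Big(\frac p2-1\Big)\frac{a\overline b}{\overline ab}\Big)\,dt.$$
The integral converges even if $b$ passes through $0$, since $p>1$. Thus $\Psi(a)\neq0$ and $|\arg\Psi(a)|\leq\arcsin|1-2/p|$.

Suppose that $Q(w)=0$ with $|w|<1$, and take $V=zQ/(z-w)$ in \eqref{Horth}. Since $\int Vf\,d\mu=V(0)f(0)=0$, we obtain
$$\int_\T\frac{\Psi(Qf)}{1-w\overline z}\,d\mu=0.$$
Now $Qf\neq0$ almost everywhere, and $|\arg(1-w\overline z)|\leq\arcsin|w|$. The integrand cannot have positive real part almost everywhere, so
$$\arcsin|w|+\arcsin|1-2/p|\geq\pi/2.$$
This is the stated inequality.
\end{proof}

To produce a zero in $\D$, we add many copies of one small bump, at widely separated scales near $z=1$. Together they are negligible in $H^p$, yet each makes the same fixed contribution to the integral that decides on which side of $1$ the zero lies.

\begin{Proposition}\label{Hzero}
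There is an $f\in H^p$, with $f(0)\neq0$, whose linear OPA vanishes at a point of $(0,1)$.
\end{Proposition}

\begin{proof}
We use the variable $s=(1-z)/(1+z)$, which ranges over the right half-plane, and we write $s=iy$ on the boundary. Then $z/(1-z)=(1-s)/(2s)$ and $d\mu=dy/(\pi(1+y^2))$. For a rational function $g$ of $s$ that is bounded in the half-plane and vanishes at $s=0$, set
$$I(g):=\int_\T\Psi(g)\frac z{1-z}\,d\mu=\frac1{2\pi}\int_\R\frac{\Psi(g(iy))}{iy(1+iy)}\,dy.$$

\emph{Step 1: one bump.} Write $L(h)=\frac1{2\pi}\int_\R h(iy)\,\frac{dy}{iy}$, and let $\beta(s)=s/(1+s)^3$. Expanding $(1-a)^{p/2-1}(1-\overline a)^{p/2}$ near $a=0$ gives
$$\Psi(a)=\Big(\frac p2-1\Big)a^2+\frac p2|a|^2-\binom{p/2-1}2a^3-\frac{p(p-2)}8\big(2a^2\overline a+a\overline a^2\big)+O(|a|^4).$$
Cauchy's theorem gives $L(\beta^2)=L(\beta^3)=0$. Since $\overline{\beta(iy)}=\beta(-iy)$, the substitution $y\mapsto-y$ shows that $L(|\beta|^2)=0$ and $L(\beta\overline\beta^2)=-L(\beta^2\overline\beta)$. Closing the contour to the right,
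$$L(\beta^2\overline\beta)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{s^2\,ds}{(1+s)^6(s-1)^3}=-\frac12\,\frac{d^2}{ds^2}\frac{s^2}{(1+s)^6}\Big|_{s=1}=-\frac1{256}.$$
Therefore, for real $\epsilon\to0$,
$$\Delta:=\Re L(\Psi(\epsilon\beta))=\frac{p(p-2)}{2048}\,\epsilon^3+O(\epsilon^4).$$
Fix a small $\epsilon$, with the sign of $p-2$, for which $\Delta>0$.

\emph{Step 2: many bumps.} Let $c_0$ minimize $\|1-c(1-z)\|_{H^p}$ over $c\in\R$. The derivative at $c=0$ is negative, so $c_0>0$. Put $g_0=c_0(1-z)=2c_0s/(1+s)$, and fix $N\in\N$ with $\Re I(g_0)+N\Delta>0$. For $T>1$ let
$$g_T(s)=g_0(s)+\epsilon\sum_{l=1}^N\beta(T^ls),$$
and let $c_T$ minimize $\|1-cg_T\|_{H^p}$ over $c\in\R$. As $T\to\infty$, bounded convergence gives $g_T\to g_0$ in $H^p$, and so $c_T\to1$ by uniqueness of the minimizer. We claim that
\begin{equation}\label{scales}
\Re I(c_Tg_T)\to\Re I(g_0)+N\Delta.
\end{equation}

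Note that $|\beta(iy)|\leq\min(|y|,1/|y|)$, that $g_0(iy)=O(\min(|y|,1))$, and that $\Psi(a)=O(|a|)$ on bounded sets. Split the line into the sets
\begin{gather*}
Y_0=\{|y|>T^{-1/2}\},\qquad Y_N=\{T^N|y|\leq T^{1/2}\},\\
Y_j=\{T^{-1/2}<T^j|y|\leq T^{1/2}\}\quad(1\leq j<N).
\end{gather*}
On $Y_0$ every bump is $O(1/(T|y|))$, so $g_T(iy)=O(\min(|y|,1))$ uniformly in $T$. By dominated convergence, the contribution of $Y_0$ to $I(c_Tg_T)$ tends to $I(g_0)$. On $Y_j$ with $j\geq1$, substitute $\eta=T^jy$. The function $g_0$ and the bumps with $l<j$ are $O(|\eta|/T)$, while the bumps with $l>j$, if any, are $O(1/(T|\eta|))$. All of these tend to zero pointwise, and on $Y_j$ they are $O(\min(|\eta|,1/|\eta|))$ uniformly in $T$. The kernel becomes $d\eta/(i\eta(1+iT^{-j}\eta))$. Dominated convergence shows that the contribution of $Y_j$ tends to $L(\Psi(\epsilon\beta))$. This proves \eqref{scales}.

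\emph{Step 3: the zero.} As a function of $z$, $f=g_T/(1-z)$ is rational, has real coefficients, and has no poles in $\overline\D$. Also $f(0)\to c_0$ as $T\to\infty$. Fix $T$ so large that $f(0)$, $c=c_T$ and $\Re I(cg_T)$ are all positive. By uniqueness, the linear OPA $a_*-b_*z$ of $f$ has real coefficients, and $a_*>0$ by \eqref{Q0}. The pair $(a_*,b_*)$ minimizes the differentiable convex function
$$J(a,b)=\int_\T|1-(a-bz)f|^p\,d\mu,\qquad(a,b)\in\R^2.$$
The choice of $c$ gives $J_a(c,c)+J_b(c,c)=0$. Since $\int zf\,d\mu=0$,
$$J_b(c,c)=p\Re\int_\T\big((1-cg_T)^{\langle p-1\rangle}-1\big)zf\,d\mu=-\frac pc\Re I(cg_T)<0.$$
Thus $(c,c)$ is not the minimizer, and convexity yields
$$0>J(a_*,b_*)-J(c,c)\geq J_b(c,c)\,(b_*-a_*).$$
Hence $b_*>a_*>0$, and the zero $a_*/b_*$ lies in $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HARDY}]
If $Q=(z-w)Q_1$ is an OPA of $f$, then $z-w$ is the linear OPA of $Q_1f$. So it suffices to consider linear approximants, which by \eqref{Q0} can be written as $c(1-t_fz)$ with $c\neq0$. Their coefficients are locally bounded as functions of $f$, since $f$ and $zf$ are linearly independent. By uniqueness, $t_f$ is therefore continuous on the connected set $\{f\in H^p:f(0)\neq0\}$. It follows that the values of $|t_f|$ form an interval, and this interval contains $|t_1|=0$. Let $1/r_p$ be its supremum. Propositions \ref{Hlower} and \ref{Hzero} give the bounds for $r_p$, and rotating the variable gives the rest.
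\end{proof}

\section{Further directions}

We have found $\tau_{p,m}$ exactly only for $m=1$. It would be interesting to compute $\tau_{p,2}$, and to decide whether $m^{-\alpha}(\tau_{p,m})^m$ has a limit. The functions behind the lower bound in Theorem \ref{MAIN}(c) change with $m$, so one may also ask how quickly the number of extra zeros of $p_{n,f}$ can grow when $f$ is fixed.

For $H^p$, we have determined neither the value of $r_p$ nor whether zeros occur on the circle $|w|=r_p$. The additivity \eqref{additive} has no exact counterpart there. The separation of scales in \eqref{scales} is an approximate substitute, and it may lead to a version of Theorem \ref{criterion} for the Hardy spaces.

\end{document}
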